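\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\og}{\overline{\mathfrak{g}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Dorm}{\mathrm{Dorm}}
\newcommand{\Lift}{\mathrm{Lift}}
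\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Dormant opers and Lie algebras in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dormant opers of a simple group $G$, in characteristic $p$ above the Coxeter number, depend only on the image of its Lie algebra in the Verlinde category. This yields new dualities, for instance between $F_4$ and $G_2$ in characteristic $19$. For all $p$ above an absolute constant, we classify the groups whose moduli of dormant opers are generically \'etale over every moduli space of pointed curves. This property was expected for all $G$, but in each type of rank at least two it fails for all large $p$.
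\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

An oper on a curve in characteristic $p$ is called dormant if its $p$-curvature vanishes. For $\PGL_r$, this describes a linear differential equation of order $r$ with a full set of solutions. Dormant opers originate in $p$-adic Teichm\"uller theory and are closely tied to Frobenius-destabilised bundles, see \cite{Mo, JP, Jo, Wa1}. For a simple group $G$ of adjoint type, the dormant $G$-opers on stable $n$-pointed curves of genus $g$ form a stack $\Dorm_{G,g,n}$ that is finite over $\Mbar_{g,n}$.

A basic problem is whether this morphism is generically \'etale, since only then does its degree count the dormant opers on a general curve. For $\PGL_2$ this is a theorem of Mochizuki \cite{Mo}. Generic \'etaleness for all $(g,n)$ is asserted, for $p$ large compared with the rank, in types $A,B,C$ in \cite[Theorem~G]{Wa1} and in type $D$ in \cite[Theorem~A]{Wa3}. In the introduction of \cite{Wa3}, Wakabayashi states the expectation that it holds in every type. A second problem concerns duality. Dormant opers for $\PGL_r$ and $\PGL_{p-r}$ are in canonical bijection by \cite{Wa2}, and a duality between types $B$ and $C$ was recently constructed in \cite{Wa4}. These constructions are specific to the classical groups involved.

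We approach both problems through an idea of Coulembier, Etingof and Newton \cite{CEN}. Work over an algebraically closed field $\bk$ of characteristic $p>h$, with $h$ the Coxeter number of $G$. Restricting $\fg=\mathrm{Lie}(G)$ to a principal $\SL_2$ and discarding the negligible summands gives a Lie algebra $\og$ in the Verlinde category $\Ver_p$, with a homomorphism $\phi:L_2\to\og$. Here $L_i$ is the simple object of highest weight $i$. In \cite{CEN}, the tensor category $\Ver_p(G)$ is recovered from $(\og,\phi)$, and a classification problem is thereby reduced to the vanishing modulo $p$ of polynomials attached to the summands of $\og$. The same strategy leads to our main result.

\begin{thm}\label{ThmEtale}
There is an absolute constant $p_0$ such that, for $p>p_0$ and every simple group $G$ of adjoint type with $h<p$, the following are equivalent:
\begin{enumerate}
\item $\Dorm_{G,g,n}\to\Mbar_{g,n}$ is generically \'etale whenever $2g-2+n>0$;
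\item the scheme of dormant $G$-opers on the three-pointed projective line is reduced;
\item $\og$ is isomorphic to $0$, $L_2$ or $L_2\oplus L_{p-3}$ as an object of $\Ver_p$;
\item either $G=\PGL_2$, or $h\geq p-3$ and $G\neq\PGL_{p-3}$.
\end{enumerate}
\end{thm}

In particular, the expectation fails in every type of rank at least two, for all sufficiently large $p$. For classical groups this contradicts \cite[Theorem~G]{Wa1} and \cite[Theorem~A]{Wa3} as stated. We therefore give, in Example~\ref{Ex17}, a counterexample for $\PGL_3$ and $p=17$ that can be checked by hand, independently of the rest of the paper. When the conditions fail, generic \'etaleness fails for $g=0$ and every $n\geq3$, and \'etaleness over totally degenerate curves fails for every $(g,n)\neq(1,1)$, see Proposition~\ref{PropDeg}. We do not decide generic \'etaleness for these groups in a fixed positive genus, and we have not computed $p_0$.

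The appearance of $\og$ is explained by our second result, which holds for all $p>h$.

\begin{thm}\label{ThmDual}
Let $G,G'$ be simple groups of adjoint type with Coxeter numbers less than $p$. Every Lie algebra homomorphism $\iota:\og\to\og'$ with $\iota\phi=\phi'$ induces, functorially, morphisms $\Dorm_{G,g,n}\to\Dorm_{G',g,n}$ over $\Mbar_{g,n}$. They are monomorphisms if $\iota$ is injective. In particular:
\begin{enumerate}
\item If $h=p-1$, then every pointed stable curve has exactly one dormant $G$-oper.
\item We have $\Dorm_{G,g,n}\cong\Dorm_{G',g,n}$ for the following pairs $(G,G')$:
\begin{enumerate}
\item $(\PGL_r,\PGL_{p-r})$ and $(\PSp_{2r},\SO_{p-2r})$;
\item $(G_2,\PGL_2)$ for $p=11$;
\item $(G_2,\PSO_{12})$ for $p=13$;
\item $(F_4,\PSO_{16})$ for $p=17$;
\item $(F_4,G_2)$ for $p=19$.
\end{enumerate}
\item We have $\Dorm_{G,g,n}\hookrightarrow\Dorm_{G',g,n}$ for $(\PSO_{p-1},\PGL_{(p-1)/2})$ with $p\geq11$, and for $(E_7^{\mathrm{ad}},\PGL_{10})$ with $p=23$.
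\end{enumerate}
\end{thm}

The pairs in (2)(a) are those of \cite{Wa2, Wa4}, and classical cases of (1) appear there and in \cite{Ho}. To our knowledge, the general statement, the exceptional cases and (3) are new.

Section~\ref{SecPrelim} contains the background on $\og$ and on opers. Section~\ref{SecFunctors} describes dormant opers as tensor functors out of $\Ver_p(G)$, which proves Theorem~\ref{ThmDual}. Section~\ref{SecDef} attaches a plane curve to each $L_{2e}$ and constructs infinitesimal deformations of dormant opers from its $\mF_p$-points. Theorem~\ref{ThmEtale} is proved in Section~\ref{SecMain}, and Section~\ref{SecExtra} treats other curves and the explicit example.

\section{Preliminaries}\label{SecPrelim}

Throughout, $G$ is a simple group of adjoint type over $\bk$ with $h<p$, and $\eps^2=0$.

\subsection{Verlinde categories of algebraic groups}

\subsubsection{} Fix a Borel subgroup $B\subset G$ and a principal $\PGL_2\to G$ compatible with it. Let $f\in\fg$ be the image of the standard lowering element, so $f^{[p]}=0$. For a $\PGL_2$-module $Y$, write $Y_j$ for the space of weight $2j$, and call $j$ the height.

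Call a tilting module of $\PGL_2$ \emph{small} if it is a sum of modules $L_{2e}$ with $2e\leq p-3$. Every tilting module $Y$ is the sum of a small one and a negligible one, and the latter is free over $\bk[f]/f^p$. We write $\overline Y$ for the image of $Y$ in the semisimplification $\Ver_p^+$ of $\Tilt\PGL_2$. For $e\geq0$, set
$$H_e(Y)=\{y\in Y_e\mid f^{p-1}y=0\}/fY_{e+1}.$$
This vanishes on free $\bk[f]/f^p$-modules, so evaluation on a highest weight vector gives a natural isomorphism
\begin{equation}\label{EqH}
\Hom(L_{2e},\overline Y)\cong H_e(Y),
\end{equation}
where the left-hand side is read as zero for $2e>p-3$.

\subsubsection{} Let $\Ver_p(G)$ be the semisimplification of $\Tilt G$. It has finitely many simple objects. By \cite[Proposition~3.2.1 and Lemma~3.2.2]{CEN}, restriction to $\PGL_2$ preserves tilting modules and induces a tensor functor $F:\Ver_p(G)\to\Ver_p^+$. Moreover $\fg$ is tilting, and $\og=0$ if and only if $h=p-1$. Write $\Rep(\og,\phi)$ for the category of $\og$-modules in $\Ver_p^+$ on which $L_2$ acts, via $\phi$, in the canonical way.

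\begin{theorem}[{\cite[Proposition~3.3.9 and its proof]{CEN}}]\label{ThmCEN}
The functor $F$ induces an equivalence $\Ver_p(G)\simeq\Rep(\og,\phi)$, and $\og$ is the Lie algebra of the group scheme of tensor automorphisms of $F$.
\end{theorem}

By \eqref{EqH}, the last statement means that the action of $\fg$ identifies $H_e(\fg)$ with the space of families $d_T\in H_e(\End_\bk T)$, for $T\in\Tilt G$, which satisfy
\begin{equation}\label{EqDer}
d_{T'}\alpha=\alpha d_T\quad\text{for all }\alpha\in\Hom_G(T,T'),\qquad d_{T\otimes T'}=d_T\otimes1+1\otimes d_{T'}.
\end{equation}
Such a family is determined by its values on the finitely many simple objects of $\Ver_p(G)$. The identification thus remains valid with coefficients in any $\bk$-algebra.

\subsection{Opers}

\subsubsection{} Since $p>h$, the map $\ad f$ is injective in positive heights, and $[f,\fg]$ has a graded complement $V=\bigoplus_{e\geq1}V_e$ in $\fg$. For any such $V$, the Kostant slice $f+V$ maps isomorphically onto $\fg/\!/G$, see \cite[\S3]{Ri}. We identify
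$$H_e(\fg)=V_e\cap\ker(\ad f)^{p-1}.$$

\subsubsection{}\label{SecNormal} Let $X\to S$ be a family of pointed stable curves with divisor of marked points $D$, and put $\omega=\omega_{X/S}(D)$. A $G$-oper is a $B$-bundle with a logarithmic connection $\nabla$ on the induced $G$-bundle, such that for a local generator $\theta$ of $\omega^{-1}$ and a suitable local trivialisation,
$$\nabla_\theta=\theta+f+u,\qquad u\in\cO\otimes\mathrm{Lie}(B).$$
By the usual induction on height \cite{DS, BD}, there is a unique trivialisation in which $u=\sum u_e$ with $u_e\in\cO\otimes V_e$. In particular, opers have no non-trivial automorphisms and form an \'etale sheaf on $X$. Replacing $\theta$ by $c\theta$ replaces $u_e$ by $c^{e+1}u_e$ plus a differential polynomial in $c^{\pm1}$ and the $u_i$ with $i<e$.

The oper is \emph{dormant} if $\nabla_\theta^p=\nabla_{\theta^p}$. \'Etale locally we can choose $\theta$ with $\theta^p=\theta$: take $t\partial_t$ for a suitable coordinate $t$ at a smooth point, and $x\partial_x-y\partial_y$ at a node. An affine scheme \'etale over $X$ with such a $\theta$ will be called a \emph{chart}.

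The following is known for $\PGL_r$ and for $p>2h$, see \cite{JP, Wa1}. The degeneration argument of \cite{Wa1} applies for all $p>h$.

\begin{lemma}\label{LemFinite}
Dormant $G$-opers on $X\to S$ are represented by a finite $S$-scheme $\Dorm_G(X)$.
\end{lemma}

\begin{proof}
Consider $\hbar$-opers, given locally by $\hbar\theta+f+u$ for a variable scalar $\hbar$. By \ref{SecNormal} and the vanishing of $H^1(\omega^{e+1})$ on the fibres for $e\geq1$, they form an iterated affine bundle over $S\times\mathbb A^1$. The action $(\hbar,u_e)\mapsto(s\hbar,s^{e+1}u_e)$ makes its coordinate ring a non-negatively graded algebra, equal to $\cO_S$ in degree zero. Vanishing of the $p$-curvature defines a homogeneous ideal. For $\hbar=0$ it forces $f+u$ to be nilpotent, so $u=0$ at every geometric point. By the graded Nakayama lemma, the dormant locus is finite over $S\times\mathbb A^1$. Now set $\hbar=1$.
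\end{proof}

Thus $\Dorm_{G,g,n}\to\Mbar_{g,n}$ is generically \'etale if and only if $\Dorm_G(X)$ is reduced, or equivalently has no non-zero tangent vectors, for a general pointed curve $X$ over $\bk$.

\begin{lemma}\label{LemLowest}
Let $X$ be a smooth pointed curve over $\bk$. Consider a non-zero tangent vector to $\Dorm_G(X)$, with local normal form $\theta+f+u+\eps v$, and let $e$ be minimal with $v_e\neq0$. Then $v_e$ is a global section of $\omega^{e+1}(-D)\otimes H_e(\fg)$.
\end{lemma}

\begin{proof}
By \ref{SecNormal}, $v_e$ is a global section of $\omega^{e+1}\otimes V_e$. On a chart, dormancy gives
$$(\theta+\ad(f+u))^{p-1}v=v.$$
The component of height $e-p+1$ reads $(\ad f)^{p-1}v_e=0$. At a marked point $x$ the derivation $\theta$ vanishes, so $v(x)\in[f+u(x),\fg]$. This space meets $V$ trivially, because $f+V\to\fg/\!/G$ is an isomorphism.
\end{proof}

\section{Dormant opers as tensor functors}\label{SecFunctors}

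Fix a chart $(\operatorname{Spec}A,\theta)$ on a family of pointed stable curves.

\subsection{Lifts of tilting modules}

\subsubsection{} For $m\geq1$, let $\Lambda_m=A[\hbar]/\hbar^m$. Let $\cD_m$ be generated over $\Lambda_m$ by $\nabla$, with $\hbar$ central and relations
$$\nabla a-a\nabla=\hbar\theta(a)\quad(a\in A),\qquad\nabla^p=\hbar^{p-1}\nabla.$$
It is graded by $\deg\hbar=\deg\nabla=1$, and free of rank $p$ over $\Lambda_m$. All $\cD_m$-modules below are graded and free of finite rank over $\Lambda_m$, and all their morphisms have degree zero. Such modules have tensor products and duals over $\Lambda_m$, as usual for connections. By a \emph{free} module we mean one that is free over $\cD_m$.

For $Y\in\Tilt\PGL_2$, we make $A\otimes Y$ into a $\cD_1$-module by placing $Y_j$ in degree $-j$ and letting $\nabla$ act as $f$. A \emph{lift of $Y$ of level $m$} is a $\cD_m$-module $M$ with an isomorphism $M/\hbar M\cong A\otimes Y$. Let $\cV_m$ be the category of all lifts of level $m$, with the module morphisms taken modulo those that factor through a free module. Write $A\otimes\Ver_p^+$ for $\Ver_p^+$ with morphism spaces tensored by $A$.

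\begin{lemma}\label{LemFaithful}
\begin{enumerate}
\item Morphisms from or to free modules extend along the reduction from any level to a lower one.
\item The category $\cV_m$ is symmetric monoidal, $\cV_1\simeq A\otimes\Ver_p^+$, and reduction $\cV_m\to\cV_1$ is a faithful symmetric monoidal functor.
\item If $M,M'$ are lifts of $Y$ and $\mathrm{id}_Y$ lifts to a morphism $M\to M'$ in $\cV_m$, then $M$ and $M'$ are isomorphic as lifts of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A module is free if and only if its reduction modulo $\hbar$ is free. Hence free modules are closed under duals and under tensoring with lifts, and $\cV_m$ is symmetric monoidal. Part (1) is clear for morphisms from a free module, and follows by duality for morphisms to one.

Let $M$ lift $Y=Y'\oplus Y''$, with $Y'$ small and $Y''$ negligible. The module $Y''$ has a unique lift $Q$ up to isomorphism, and $Q$ is free. By (1), the inclusion and projection lift to $Q\to M\to Q$. The composite is invertible, so $M$ is the direct sum of $Q$ and a lift of $Y'$. It therefore suffices to prove (2) and (3) for lifts of small modules.

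Suppose a non-zero linear map $L_{2a}\to L_{2b}$ between small modules commutes with $f$ and raises height by $i\geq0$. The image of the highest weight vector is non-zero, so $a+i\leq b$. It is killed by $f^{2a+1}$, so $b\leq a-i$. Thus $i=0$, $a=b$, and the map is a scalar. As $L_{2a}$ has no free summand, this proves $\cV_1\simeq A\otimes\Ver_p^+$.

If $\hbar^i\beta$ is the leading term of a non-zero morphism between lifts of small modules, then $\beta$ commutes with $f$ and raises height by $i$. Hence $i=0$, which proves faithfulness. Part (3) follows since a module morphism that is the identity modulo $\hbar$ is invertible.
\end{proof}

\subsubsection{} Let $M$ be a lift of $Y$ of level $m+1$, and let $d\in A\otimes(\End_\bk Y)_{m-1}$. Replacing $\nabla$ by $\nabla+\hbar^md$ changes the operator $\nabla^p-\hbar^{p-1}\nabla$ by
\begin{equation}\label{EqChange}
\hbar^m\sum_{i=0}^{p-1}f^idf^{p-1-i}=\hbar^m(\ad f)^{p-1}d.
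\end{equation}
When this vanishes, we obtain a new lift $M^d$. Every lift of $Y$ that agrees with $M$ at level $m$ is of this form.

\begin{lemma}\label{LemTwist}
Let $M,M'$ be lifts of $Y,Y'$ of level $m+1$, and suppose that $\alpha\in\Hom_{\PGL_2}(Y,Y')$ lifts to a morphism $M\to M'$ in $\cV_{m+1}$. Then it lifts to a morphism $M^d\to (M')^{d'}$ in $\cV_{m+1}$ if and only if
$$d'\alpha=\alpha d\quad\text{in }A\otimes H_{m-1}(\Hom_\bk(Y,Y')).$$
In particular, $M^d\cong M^{d'}$ as lifts if and only if $d=d'$ in $A\otimes H_{m-1}(\End_\bk Y)$.
\end{lemma}

\begin{proof}
Let the module morphism $\gamma:M\to M'$ represent the lift of $\alpha$. Its reduction $\gamma_0$ modulo $\hbar$ differs from $\alpha$ by a map through a free module. Since $H_{m-1}$ vanishes on free modules, $d'\gamma_0-\gamma_0d$ and $d'\alpha-\alpha d$ have the same class.

Suppose $\gamma':M^d\to(M')^{d'}$ also represents a lift of $\alpha$. By Lemma~\ref{LemFaithful}(2), the reductions of $\gamma$ and $\gamma'$ to level $m$ differ by a map through a free module. By Lemma~\ref{LemFaithful}(1) we can correct $\gamma'$ so that they agree. Thus $\alpha$ lifts if and only if some $\gamma+\hbar^m\beta$ is a module morphism $M^d\to(M')^{d'}$. The condition for this is $d'\gamma_0-\gamma_0d+[f,\beta]=0$, which proves the criterion. The last statement follows from Lemma~\ref{LemFaithful}(3).
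\end{proof}

\subsection{Proof of Theorem~\ref{ThmDual}}

\subsubsection{} For a tensor functor $F:\cC\to\Ver_p^+$, let $\Lift_m(\cC)$ be the set of isomorphism classes of $\bk$-linear symmetric monoidal functors $\Phi:\cC\to\cV_m$ equipped with a monoidal isomorphism between their reduction to $\cV_1$ and $F$. This is contravariant in $(\cC,F)$.

By Lemma~\ref{LemFaithful}, an element of $\Lift_m(\Ver_p(G))$ amounts to an isomorphism class of lifts $\Phi(T)$ of every $T\in\Tilt G$, such that all $G$-morphisms $T_1\otimes\cdots\otimes T_l\to T$, with $l\geq0$, lift to $\cV_m$. Indeed, faithfulness ensures that these lifts are unique, satisfy the coherence conditions and vanish for negligible morphisms. In the other direction, we turn the value of a functor at $T$ into a lift of $T$ itself by removing and adding free summands.

\subsubsection{} Let $O_m(G)$ be the set of $u\in A\otimes\bigoplus_{e<m-1}V_e$ for which
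$$\nabla_u=\hbar\theta+f+\sum_e\hbar^{e+1}u_e$$
satisfies $\nabla_u^p\equiv\hbar^{p-1}\nabla_u$ modulo $\hbar^m$. The difference of the two sides is an element of $A[\hbar]\otimes\fg$ of degree $p$, so it only involves $\hbar^i$ for $i<p+h$. Hence $O_{2p}(G)$ is the set of dormant $G$-opers on the chart. Each $u\in O_m(G)$ defines an element $\Phi_u$ of $\Lift_m(\Ver_p(G))$, by $\Phi_u(T)=(\Lambda_m\otimes T,\nabla_u)$.

\begin{prop}\label{PropLift}
The map $O_m(G)\to\Lift_m(\Ver_p(G))$, $u\mapsto\Phi_u$, is bijective.
\end{prop}

\begin{proof}
For $m=1$ both sets have one element. Assume the claim for $m$, and take $\Phi$ of level $m+1$. Its reduction to level $m$ is $\Phi_u$ for a unique $u\in O_m(G)$. We must show that exactly one extension of $u$ in $O_{m+1}(G)$ maps to $\Phi$.

First we show that $u$ extends. Write $\nabla_u^p-\hbar^{p-1}\nabla_u\equiv\hbar^my$ modulo $\hbar^{m+1}$, with $y\in A\otimes\fg$. The module $\Phi_u(\fg)$ extends to the module $\Phi(\fg)$ of level $m+1$. By \eqref{EqChange}, this means that $\ad y$ lies in the image of $f^{p-1}$ acting on $A\otimes\End_\bk\fg$. The Killing form is non-degenerate for $p>h$, so $\ad:\fg\to\End_\bk\fg$ is a split inclusion of $G$-modules. Therefore $y+(\ad f)^{p-1}v=0$ for some $v\in A\otimes\fg_{m-1}$. Since $(\ad f)^p=0$, we can take $v\in A\otimes V_{m-1}$, and then $u'=u+v\in O_{m+1}(G)$.

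By \eqref{EqChange} again, the extensions of $u$ are precisely the $u'+w$ with $w\in A\otimes H_{m-1}(\fg)$, and $\Phi_{u'+w}(T)=\Phi_{u'}(T)^w$. On the other hand, $\Phi(T)\cong\Phi_{u'}(T)^{d_T}$ for unique classes $d_T\in A\otimes H_{m-1}(\End_\bk T)$. Applying Lemma~\ref{LemTwist} to $G$-morphisms, and to the identity of $T\otimes T'$, shows that these classes satisfy \eqref{EqDer}. By Theorem~\ref{ThmCEN}, they come from a unique $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDual}]
By Theorem~\ref{ThmCEN}, restriction along $\iota$ is a tensor functor $\Ver_p(G')\to\Ver_p(G)$ over $\Ver_p^+$. By Proposition~\ref{PropLift} with $m=2p$, it induces a map from dormant $G$-opers to dormant $G'$-opers on each chart, functorially in $\iota$.

This map does not depend on $\theta$, since the construction can be phrased without it. Namely, $\cD_m$ is the truncated Rees algebra of the ring of logarithmic differential operators modulo $p$-curvature. The module $A\otimes Y$ is the module of sections of $\bigoplus_j\omega^j\otimes Y_j$, with Higgs field $f$. Finally, $\Phi_u(T)$ is the truncated Rees module of the bundle associated with $T$ and the oper, filtered by height. Its associated graded is canonically $\bigoplus_j\omega^j\otimes T_j$. All of this commutes with \'etale localisation on $X$ and with base change in $S$, so the maps glue to the required morphism.

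On the fibres of $O_{m+1}\to O_m$, our map is equivariant for the homomorphism $A\otimes H_{m-1}(\fg)\to A\otimes H_{m-1}(\fg')$ induced by $\iota$. If $\iota$ is injective, it is thus injective by induction on $m$.

If $h=p-1$, then $\Ver_p(G)$ is the category of vector spaces and each $\Lift_m$ has one element, giving (1). For the pairs in (2) we have $\Ver_p(G)\simeq\Ver_p(G')$ by \cite[Proposition~4.3.2]{CEN}. These equivalences are compatible with the tensor functors to $\Ver_p$, which are unique by \cite{CEO}. The embeddings of Lie algebras for (3) are cases (e) and (f) of \cite[Proposition~4.2.2]{CEN}, as identified in \cite[\S4.3]{CEN}.
\end{proof}

\section{Deformations on the three-pointed line}\label{SecDef}

Write $X_{0,3}$ for the projective line with three marked points, and fix $e\geq2$.

\subsection{Reducing to a determinant}

\subsubsection{} For indeterminates $a,b$, consider the series in $t^{-1}$
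\begin{equation}\label{EqPhi}
\varphi'=(1-b/t)^a(1+a/t)^b.
\end{equation}
It has no $t^{-1}$ term, so it has a primitive $\varphi\in t+\mQ[a,b][[t^{-1}]]$. Writing $[t^i]$ for the coefficient of $t^i$, we define
$$\Delta_e(a,b)=\det\big([t^{-j}]\varphi^l\big)_{1\leq j,l\leq e}\in\mQ[a,b].$$
By column operations, this does not depend on the constant term of $\varphi$. It only involves the coefficients of $\varphi'$ down to $t^{-2e}$, so its denominators only involve primes up to $2e$.

\begin{prop}\label{PropTangent}
Suppose that $L_{2e}$ is a summand of $\og$, and that $a,b$ are positive integers with
$$e(a+b)<p,\qquad\Delta_e(a,b)\equiv0\pmod p.$$
Then $\Dorm_G(X_{0,3})$ has a non-zero tangent vector at an oper induced from $\PGL_2$.
\end{prop}

\begin{proof}
Take the marked points to be $0,b,-a$. Over $\bk$, the expression \eqref{EqPhi} is the derivative of a Laurent polynomial $\varphi$ with a simple pole at $\infty$ and a pole of order $a+b-1$ at $0$. The map $\varphi:\mathbb P^1\to\mathbb P^1$ is unramified away from the marked points. Its Schwarzian derivative has at most double poles there, so it defines a $\PGL_2$-oper on $X_{0,3}$. Where $\varphi$ is a coordinate, this oper is $\partial_\varphi+f$, so it is dormant. Let $\nabla$ be the induced $G$-oper.

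The $\PGL_2$-module $\fg$ has a summand $L_{2e}$. Its highest weight vector $x$ spans a line subbundle $\omega^e$ of the adjoint bundle. Thus every $v\in H^0(\omega^{e+1})$ defines an oper $\nabla+\eps vx$. This deformation is non-trivial if $v\neq0$, because $x\notin[f,\fg]$.

Since $\Delta_e(a,b)=0$ in $\bk$, there is a polynomial $P(t)$ with $1\leq\deg P\leq e$ such that
\begin{equation}\label{EqRes}
[t^{-1}]\,\varphi^lP'=0\qquad\text{for }1\leq l\leq e.
\end{equation}
We will show that the following $v$ gives the required tangent vector:
$$v=(\partial_\varphi^{e+1}P)\,(d\varphi)^{e+1}.$$

\emph{The differential $v$ is a section of $\omega^{e+1}(-D)$.} With $\eta=\varphi''/\varphi'$, we have
$$v=\big((\partial_t-e\eta)\cdots(\partial_t-\eta)P'\big)\,(dt)^{e+1}.$$
The only poles of $\eta$ are simple poles at the marked points. So on the affine line, $v$ has poles only there, of order at most $e$. At $\infty$, expand $P=\sum_{i\leq e}c_i\varphi^i$ with $c_i\in\bk$. By \eqref{EqRes}, $c_{-1}=\dots=c_{-e}=0$. Hence $\partial_\varphi^{e+1}P$ vanishes to order at least $2e+2$, and $v$ is regular at $\infty$.

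\emph{It is non-zero.} Let $i\in\{1,\dots,e\}$ be the order of $P-P(0)$ at $0$. The leading coefficient of $\partial_\varphi^{e+1}P$ at $0$ is a non-zero multiple of $\prod_{j=0}^e(i+j(a+b-1))$. Each factor lies between $1$ and $e(a+b)<p$.

\emph{The deformation is dormant.} For $1\leq l\leq e$, the exponents of the Laurent polynomial $\varphi^lP'$ lie between $-e(a+b-1)$ and $2e-1$. The only integer in this range that is congruent to $-1$ modulo $p$ is $-1$. So $\varphi^l\,dP$ is exact, by \eqref{EqRes}. Now write $P=\sum_{i=0}^{p-1}\gamma_i\varphi^i$ with $\gamma_i\in\bk(t^p)$. Exactness of $\varphi^l\,dP$ means that $\gamma_{p-l}=0$, so $\partial_\varphi^{p-e}P=0$. In the coordinate $\varphi$, the $p$-curvature of $\nabla+\eps vx$ is
$$\eps(\partial_\varphi+\ad f)^{p-1}\big((\partial_\varphi^{e+1}P)x\big)=\eps\sum_{j=0}^{2e}(-1)^j(\partial_\varphi^{p+e-j}P)\,(\ad f)^jx=0.\qedhere$$
\end{proof}

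\begin{remark}
Up to a constant, $\Delta_e$ is a principal minor of the Grunsky matrix of $\varphi$, see \cite[Chapter~4]{Du}. The formula for $v$ is a linearised Miura transformation, as used in the theory of the Bethe ansatz, see \cite{DS, MV}.
\end{remark}

\begin{example}
For $(a,b)=(3,2)$ we have $\varphi=t+15t^{-1}-5t^{-2}-20t^{-3}+18t^{-4}$ and
$$\Delta_2(3,2)=\det\begin{pmatrix}15&-10\\-5&185\end{pmatrix}=5^2\cdot109.$$
So for $p=109$ the scheme $\Dorm_G(X_{0,3})$ is non-reduced whenever $L_4\subset\og$.
\end{example}

\subsection{Zeros of $\Delta_e$}

We first find a smooth rational point on the curve $\Delta_e=0$. The determinant evaluation needed for this is of a standard type, compare \cite[Lemma~3]{Kr}.

\begin{lemma}\label{LemLine}
For every $e\geq1$, up to a non-zero rational factor,
$$\Delta_e(1,b)=\big(b(b+1)\big)^e\prod_{1\leq i<l\leq e}(lb+i)^2.$$
\end{lemma}

\begin{proof}
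For $a=1$ we can take $\varphi=t(1+1/t)^{b+1}$. Then
$$[t^{-j}]\varphi^l=\binom{lb+l}{l+j}=\binom{lb+l}{l+1}\prod_{i=1}^{j-1}\frac{lb-i}{l+1+i}.$$
Up to a constant, $\binom{lb+l}{l+1}$ equals $b(b+1)\prod_{1\leq i<l}(lb+i)$. Removing this factor from column $l$ and clearing denominators leaves $\det(q_j(l))$, where
$$q_j(z)=\prod_{i=1}^{j-1}(zb-i)\prod_{i=j}^{e-1}(z+1+i).$$
These polynomials have degree at most $e-1$ in $z$. So replacing the evaluation points $1,\dots,e$ by $-1,\dots,-e$ changes the determinant by a non-zero rational factor. Now $q_j(-l)=0$ for $j<l\leq e$, while $q_l(-l)$ is a non-zero multiple of $\prod_{1\leq i<l}(lb+i)$.
\end{proof}

\begin{lemma}\label{LemCurve}
For $e\geq2$, the polynomial $\Delta_e$ has an absolutely irreducible factor in $\mQ[a,b]$ of degree at least two.
\end{lemma}

\begin{proof}
We compute the differential of $\Delta_e$ at the point $(1,b_0)$, where $b_0=1/e-1$. Take the constant term of $\varphi$ to be $b+1$. At our point, $\varphi^e$ is then the polynomial $R=t^{e-1}(t+1)$.

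By a row operation, replace the last row of the matrix by $([t^{-1}]\varphi^lR'/e)_l$. At our point the last row and the last column both vanish, and the complementary minor $\Delta_{e-1}(1,b_0)$ is non-zero by Lemma~\ref{LemLine}. Write $\delta$ for the differential in $(a,b)$ at this point, with $R$ kept fixed. Then $\delta\Delta_e$ is a non-zero multiple of
$$[t^{-1}]R'\,\delta(\varphi^e)=e^2\,[t^{-1}]\varphi^{2e-2}\varphi'\,\delta\varphi=\frac{e}{2(2e-1)}\,[t^{-1}]R^2\,\delta(\varphi''/\varphi'),$$
where we integrated by parts twice. Since $R(0)=0$ and
$$\frac{\varphi''}{\varphi'}=\frac a{t-b}+\frac b{t+a}-\frac{a+b}t,$$
we have $[t^{-1}]R^2\varphi''/\varphi'=aR(b)^2+bR(-a)^2$. As $R(-1)=R'(b_0)=0$, the differential of this expression at $(1,b_0)$ is $R(b_0)^2\,da\neq0$.

So $(1,b_0)$ is a smooth point of the curve $\Delta_e=0$, with tangent line $a=1$. It lies on a unique geometric component, which is therefore defined over $\mQ$. If this component were a line, it would be $a=1$, contradicting Lemma~\ref{LemLine}.
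\end{proof}

\begin{prop}\label{PropLarge}
For each $e\geq2$ there is a constant $p(e)$, independent of $G$, such that the conclusion of Proposition~\ref{PropTangent} holds whenever $p>p(e)$ and $L_{2e}$ is a summand of $\og$.
\end{prop}

\begin{proof}
Let $C$ be the affine plane curve defined by the factor in Lemma~\ref{LemCurve}, of degree $d\geq2$. For large $p$, its reduction is absolutely irreducible of degree $d<p$. Every non-zero linear form $\lambda$ over $\mF_p$ then restricts to a non-constant function on $C$ of degree at most $d$, which is therefore not of the form $\xi^p-\xi+c$. The bounds of Weil and Bombieri \cite[Theorem~6]{Bo} give
$$\#C(\mF_p)=p+O(\sqrt p),\qquad\sum_{z\in C(\mF_p)}\exp(2\pi i\lambda(z)/p)=O(\sqrt p),$$
with implied constants depending only on $d$. By Weyl's criterion, the sets $p^{-1}C(\mF_p)$ become equidistributed in $(\mathbb R/\mathbb Z)^2$ as $p\to\infty$. For all large $p$ they thus meet the open triangle $x,y>0$, $x+y<1/e$. This supplies the integers $a,b$ in Proposition~\ref{PropTangent}.
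\end{proof}

\section{Groups with generically \'etale moduli}\label{SecMain}

\subsection{The reduced cases}

The results in this subsection hold for all $p>h$. The first is the degeneration argument of \cite{Mo, Wa1}. A pointed stable curve is totally degenerate if its pointed normalisation is a disjoint union of copies of $X_{0,3}$.

\begin{lemma}\label{LemReduce}
If $\Dorm_G(X_{0,3})$ is reduced, then $\Dorm_{G,g,n}\to\Mbar_{g,n}$ is generically \'etale for all $(g,n)$.
\end{lemma}

\begin{proof}
Let $X$ be totally degenerate of type $(g,n)$. By \ref{SecNormal}, a tangent vector to $\Dorm_G(X)$ is determined by its pullback to the normalisation, so it is zero. By Lemma~\ref{LemFinite}, the curves with reduced fibre form an open subset of $\Mbar_{g,n}$. This subset contains $X$, and $\Mbar_{g,n}$ is irreducible.
\end{proof}

\begin{prop}\label{PropReduced}
The scheme $\Dorm_G(X_{0,3})$ is reduced if $\og$ is $0$ or $L_2$, and also if $G=\PSO_{p-1}$ with $p\geq11$.
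\end{prop}

\begin{proof}
On $X_{0,3}$ we have $H^0(\omega^2(-D))=0$. So in Lemma~\ref{LemLowest}, a non-zero tangent vector must have $e\geq2$ and $L_{2e}\subset\og$. This settles the first two cases.

Now let $G=\PSO_{2r}$ with $2r=p-1$, so that $\og=L_2\oplus L_{2r-2}$ by \cite[\S3.2.3]{CEN}. We have $\fg=\mathfrak{so}_{2r-1}\oplus L_{2r-2}$, with $f\in\mathfrak{so}_{2r-1}$. Choose $V=V'\oplus\bk x$, where $V'\subset\mathfrak{so}_{2r-1}$ and $x$ is the highest weight vector of the second summand. Take the marked points to be $0,1,\infty$, and put $\partial=\partial_t$.

Suppose we have a non-zero tangent vector, and consider its normal form with respect to $\partial$. As in \cite{DS}, elimination turns the equation for horizontal sections of the vector representation $L_{2r-2}\oplus L_0$ into a system
\begin{equation}\label{EqSystem}
Ly=vz,\qquad\partial z=vy,\qquad\text{with }L=\partial^{p-2}+u\,\partial^{p-4}+\cdots.
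\end{equation}
Here $y$ is the lowest coordinate on $L_{2r-2}$ and $z$ is a coordinate on $L_0$. The function $u$ is a constant multiple of the $V_1$-component of the oper, and $v=v_0+\eps v_1$ is the coefficient of $x$, suitably normalised. By Lemma~\ref{LemLowest}, $u$ is independent of $\eps$ and $v_1(dt)^r$ is a non-zero section of $\omega^r(-D)$. Thus
$$v_1=P/(t(t-1))^r\qquad\text{for a non-zero polynomial $P$ of degree $d\leq r-1$.}$$

By dormancy, $\partial^p$ acts as zero on the module with generators $y,z$ and relations \eqref{EqSystem}. So there are differential operators $M,N$ with
$$ML-Nv=\partial^p,\qquad Mv=N\partial.$$
The second equation shows that $N$ has smaller order than $M$. The first then forces $M=\partial^2-u$, and the second gives $N=v\partial+2v'$ and $v''=uv$. Hence
$$ML=\partial^p+v^2\partial+3vv'.$$
The coefficient of $\eps$ on the left is zero or has order at least two, while on the right it has order at most one. So $v_0v_1=0$, that is $v_0=0$. It follows that $M(v_1)=0$, and that $ML=\partial^p$ with $L$ independent of $\eps$.

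The operator $\partial^p$ kills $\bk(t)$, which has dimension $p$ over $\bk(t^p)$, and the kernel of $L$ has dimension at most $p-2$. So $M$ has a second solution $w\in\bk(t)$, independent of $v_1$. Then $(w/v_1)'=c/v_1^2$ with $c\in\bk(t^p)^\times$. Since $2r=p-1$, this shows that
$$\frac{dt}{P^2\,t(t-1)}$$
is exact. Its poles have order less than $p$, so partial fractions give a primitive $\xi\neq0$ with $\xi(\infty)=0$ and with at most $2d$ poles, counted with multiplicity. But $2d+1<p$, so $\xi$ vanishes to order $2d+1$ at $\infty$. This is a contradiction.
\end{proof}

\begin{remark}
With Theorem~\ref{ThmDual}, we obtain generic \'etaleness for all $(g,n)$ for $G_2$ in characteristics $7,11,13$, for $F_4$ in characteristics $13,17$, and for $E_6,E_7,E_8$ in characteristics $13,19,31$ respectively.
\end{remark}

\subsection{Proof of Theorem~\ref{ThmEtale}}

Set $p_0=\max\{59,p(2),p(3),p(5),p(7)\}$, with $p(e)$ from Proposition~\ref{PropLarge}. Since $\Mbar_{0,3}$ is a point, (1) implies (2), and the converse is Lemma~\ref{LemReduce}.

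By \cite[\S3.2.3 and \S3.2.4]{CEN}, the object $\og$ is as follows for $p>\max\{h,59\}$.
\begin{itemize}
\item In type $A_r$ it is $L_2\oplus L_4\oplus\cdots\oplus L_{2s}$, with $s=\min(r,p-2-r)$.
\item In types $B_r$ and $C_r$ it is $L_2\oplus L_6\oplus\cdots\oplus L_{4s-2}$, with $s=\min(r,\frac{p-1}2-r)$.
\item In type $D_r$ it is the object for $B_{r-1}$ plus $L_{2r-2}$, the latter omitted if $2r-2=p-1$.
\item It contains $L_{10}$ in types $G_2,F_4,E_6,E_7$, and $L_{14}$ in type $E_8$.
\end{itemize}
If (4) holds, then either $\og$ is $0$ or $L_2$, or else $G=\PSO_{p-1}$ and $\og=L_2\oplus L_{p-3}$. So (3) holds, and (2) holds by Proposition~\ref{PropReduced}. If (4) fails, then $\og$ contains $L_{2e}$ for some $e\in\{2,3,5,7\}$. So (3) fails, and (2) fails by Proposition~\ref{PropLarge}.\qed

\section{Related results and questions}\label{SecExtra}

\subsection{Other pointed curves}

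\begin{prop}\label{PropDeg}
Suppose that $p>p_0$ and that the conditions in Theorem~\ref{ThmEtale} fail. Then $\Dorm_G(X)$ is non-reduced for every smooth $n$-pointed curve $X$ of genus zero with $n\geq3$. It is also non-reduced for some totally degenerate curve $X$ of each type $(g,n)\neq(1,1)$.
\end{prop}

\begin{proof}
Take the $\PGL_2$-oper and the section $v$ from the proof of Proposition~\ref{PropTangent}. They remain an oper and a section of $\omega^{e+1}$ when further points are marked, which proves the first claim.

Two $\PGL_2$-opers can be glued along marked points at which their exponent differences agree up to sign. Gluing two copies of our oper along two or three pairs of corresponding points gives types $(1,2)$ and $(2,0)$. For $0<c<p$, the function $t^c$ defines a dormant oper on $X_{0,3}$ with exponent differences $(c,c,1)$. Inserting such a component at a node or marked point leads from type $(g,n)$ to $(g,n+1)$. Attaching at the new marked point a component with exponent differences $(1,1,1)$, with its other two points glued, leads to $(g+1,n)$. Starting from $(0,3)$, $(1,2)$ and $(2,0)$, we reach every type except $(1,1)$. Since $v$ vanishes at the three special points of its component, it extends by zero to give a tangent vector on the whole curve.
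\end{proof}

\begin{question}
Is $\Dorm_{G,g,n}\to\Mbar_{g,n}$ generically \'etale whenever $g\geq1$? Outside the cases in Theorem~\ref{ThmEtale}, this cannot be deduced from \'etaleness over all totally degenerate curves when $(g,n)\neq(1,1)$, by Proposition~\ref{PropDeg}.
\end{question}

\subsection{A third-order equation in characteristic 17}

\begin{example}\label{Ex17}
Let $p=17$ and $\kappa=11+\eps\in\bk[\eps]$, so that $\kappa^2-5\kappa+2=0$. Consider the three polynomials
$$y_a=t^a\big((\kappa+1-a)t-(\kappa-a)\big),\qquad a\in\{0,2,7\}.$$
Let $w_i\in\bk[\eps]^3$ be the vector of values of $(t\partial_t)^iy_a$ at $t=1$. Using $a^3=9a^2-14a$, we find that its entry at $a$ is given by
\begin{align*}
w_0&=1,& w_2&=-a^2+(2\kappa+1)a+\kappa+1,\\
w_1&=\kappa+1,& w_3&=(3\kappa-18)a^2+(3\kappa+30)a+\kappa+1.
\end{align*}
Thus $w_1$ is a multiple of $w_0$. The vectors $w_0,w_2$ are independent modulo $\eps$, and $w_3$ lies in their span because
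$$(3\kappa-18)(2\kappa+1)+3\kappa+30=6(\kappa^2-5\kappa+2)=0.$$
The Wronskian of the $y_a$ is $t^6$ times a cubic with invertible leading coefficient, so it equals $c\,t^6(t-1)^3$ with $c\in\bk[\eps]^\times$. At each of $0,1,\infty$, the span of the $y_a$ has a basis consisting of units times powers of a local parameter. The exponents are $(0,2,7)$, $(0,2,4)$ and $(-1,-3,-8)$ respectively, and are distinct modulo $17$ at each point.

The monic third-order operator with solutions $y_a$ is therefore Fuchsian over $\bk[\eps]$, with singularities only at $0,1,\infty$. It defines a dormant $\PGL_3$-oper on $X_{0,3}$ over $\bk[\eps]$. Its coefficient of $\partial_t^2$ is independent of $\eps$, so if this oper were a trivial deformation, the whole operator would be independent of $\eps$. It would then kill both coefficients of
$$y_0=(12t-11)+\eps(t-1),$$
and hence it would kill $t$. But $1$ is not an exponent at $0$. So $\Dorm_{\PGL_3}(X_{0,3})$ is non-reduced in characteristic $17$.
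\end{example}

\end{document}
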